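\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}

\title{Positively correlated squared Gaussian vectors\\ have no algebraic characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans asked in 1991 which centered Gaussian vectors have associated squares. Infinite divisibility of the squares is sufficient, and is now known not to be necessary. We show that no algebraic answer exists: in every dimension $n\ge3$, the set of these covariance matrices is not semialgebraic, nor even subanalytic. The proof computes an exact threshold for association in dimension three. We also show that the squares are associated as soon as all the correlations exceed $1-e^{-Cn}$ in absolute value, which is optimal up to the constant $C$, and that association holds in a neighborhood of every irreducible nonsingular covariance with infinitely divisible squares.
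\end{abstract}

\section{Introduction}

A random vector $Y$ of $\R^n$ is called \emph{associated}, or ``positively correlated,'' when
\[
\operatorname{Cov}\bigl(F(Y),F'(Y)\bigr)\ge0
\]
for all bounded Borel functions $F,F'$ that are nondecreasing in every coordinate \cite{EPW}. By a theorem of Pitt \cite{Pitt}, a Gaussian vector has this property exactly when its covariances are nonnegative. For a centered Gaussian vector $\eta$ with covariance $G$, write $\eta^2=(\eta_i^2)_{i\le n}$, and denote by $\A_n$ the set of the $n\times n$ covariance matrices $G$ for which $\eta^2$ is associated. The problem is to describe $\A_n$.

Evans \cite{Ev1} conjectured that $G\in\A_n$ if and only if the entries of $G$ can be made nonnegative by changing the signs of some of the $\eta_i$. The classical sufficient condition is the infinite divisibility of $\eta^2$, since every infinitely divisible vector of $\R_+^n$ is associated \cite{BW,Ev}. For nonsingular $G$, Griffiths \cite{G} and Bapat \cite{B} proved that $\eta^2$ is infinitely divisible if and only if, after such a change of signs, the off-diagonal entries of $G^{-1}$ are nonpositive. The same condition characterizes the FKG lattice condition for $\eta^2$ \cite{KR}, and it always holds when $n\le2$.

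Theorem 1.1 of Eisenbaum \cite{E} asserted that infinite divisibility is also necessary. That assertion was withdrawn in \cite{Err}. Finner and Roters \cite{FR} used conditional monotonicity to construct, for $n\geq3$, associated squared Gaussian vectors that are not infinitely divisible. This leaves open the question of what the correct criterion is.

The criteria of Pitt, Evans and Griffiths--Bapat are all finite Boolean combinations of polynomial inequalities in the entries of $G$. In other words, they define semialgebraic sets. We prove that no criterion of this kind can describe $\A_n$.

\begin{Theorem}\label{main}
For every $n\ge3$, the set $\A_n$ is not a semialgebraic subset of the space of symmetric matrices. It is not even subanalytic. The same holds for the set of its nonsingular elements.
\end{Theorem}

Theorem \ref{main} comes from locating a piece of the boundary of $\A_3$. Let $R,U,Z$ be independent standard Gaussian variables. For $s,w,\tau$ in $(0,1)$, set $v=\sqrt{1-w^2}$, $\xi=\sqrt{1-\tau^2}\,U+\tau Z$, and
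\begin{equation}\label{family}
\eta_1=R+s\xi,\qquad \eta_2=R-s\xi,\qquad \eta_3=vR+wU .
\end{equation}
Denote by $G(s,w,\tau)$ the covariance of this vector. It is nonsingular, and its correlations fill an open subset of the set of $3\times3$ correlation matrices. As $s\to0$, the first two coordinates merge. Define
\begin{equation}\label{k}
h(y)=y+\e\min(y,|Z|),\qquad k(\tau)=\inf_{y>0}\frac{\tau h(y/\tau)}{h(y)} .
\end{equation}

\begin{Theorem}\label{threshold}
There exists $\tau_0>0$ such that, for $0<\tau<\tau_0$ and $0<w<1$:
\begin{enumerate}
\item[(1)] if $w<k(\tau)$, then $G(s,w,\tau)\in\A_3$ for all sufficiently small $s$;
\item[(2)] if $w>k(\tau)$, then $G(s,w,\tau)\notin\A_3$ for all sufficiently small $s$.
\end{enumerate}
\end{Theorem}

For small $s$ the entries of $G(s,w,\tau)$ are positive. Infinite divisibility would then require $G_{11}G_{23}\ge G_{12}G_{13}$, that is, $w\sqrt{1-\tau^2}\le sv$. Hence Evans's condition holds, and infinite divisibility fails, on both sides of the threshold. We will see that $k(\tau)=\frac12+\sqrt{\tau/2\pi}+O(\tau)$, and that $k$ differs from an analytic function of $\sqrt\tau$ by a nonzero, exponentially small term. That term is the obstruction behind Theorem \ref{main}.

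The same tools enlarge the valid half of Eisenbaum's statement in every dimension. First, $\eta^2$ is associated whenever all the correlations of $\eta$ are at least $1-e^{-Cn}$ in absolute value. Thus Evans's conjecture is true for strongly correlated vectors, and the exponential order cannot be improved (Theorem \ref{strong}). Second, every irreducible nonsingular covariance with infinitely divisible squares is an interior point of $\A_n$ (Theorem \ref{stab}). So association persists beyond each such boundary point of the infinitely divisible class.

In Section \ref{I} we prove Theorems \ref{main} and \ref{threshold}. Section \ref{II} treats strongly correlated vectors, and Section \ref{III} the perturbations of infinitely divisible squares.

\section{Proof of Theorems \ref{main} and \ref{threshold}}\label{I}

We write $\varphi$ for the standard Gaussian density and $N$ for a standard Gaussian vector, with Euclidean norm $|N|$.

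\begin{Definition}
A \emph{down-set} is a Borel set $D\subset\R_+^n$ such that $y\in D$ and $0\le y'\le y$ imply $y'\in D$. Its \emph{level} is $\ell(D)=\sup\{t\ge0:(t,\dots,t)\in D\}$, with $\sup\emptyset=0$.
\end{Definition}

We abbreviate $\p((|\eta_i|)_{i\le n}\in D)$ to $\p(D)$. By decomposing monotone functions into level sets, $\eta^2$ is associated if and only if
\begin{equation}\label{assoc}
\p(D\cap D')\ge\p(D)\p(D')
\end{equation}
for all down-sets $D,D'$. This property is unaffected by multiplying the $\eta_i$ by nonzero constants. We will constantly use the inclusions
\[
\{\max_i y_i<\ell(D)\}\subset D\subset\{\min_i y_i\le\ell(D)\}.
\]
When $\eta$ is a linear function of $N$, a down-set corresponds to a set $S$ of values of $N$ that is star-shaped: $tS\subset S$ for $0\le t\le1$.

\begin{Lemma}\label{star}
Let $S\subset\R^d$ be star-shaped.
\begin{enumerate}
\item[(i)] For every nondecreasing $f\ge0$, $\e[f(|N|);N\in S]\le\e[f(|N|)]\,\p(N\in S)$.
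\item[(ii)] Two nondegenerate centered Gaussian measures give $S$ comparable masses, with constants that do not depend on $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), apply Chebyshev's correlation inequality on each ray. For (ii), the two densities satisfy $p'(x)\le Cp(cx)$ for some $c\in(0,1]$, and $cS\subset S$.
\end{proof}

The next two propositions deal with very large and very small down-sets. Both allow singular matrices, and their proofs are postponed to the end of the section.

\begin{Proposition}\label{large}
For $\rho\in(0,1]$ there is a constant $C(\rho)$ with the following property. If $G$ is an $n\times n$ correlation matrix with entries at least $\rho$, then \eqref{assoc} holds whenever $\max(\ell(D),\ell(D'))\ge C(\rho)\sqrt n$.
\end{Proposition}

\begin{Proposition}\label{small}
There is an absolute constant $C_0\ge1$ with the following property. Let $\theta,\delta\in(0,1]$, and let $G$ be an $n\times n$ correlation matrix with entries at least $1-\theta^2/2$. If $D$ and $D'$ have levels at most $\delta$, then
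\[
\p(D)\p(D')\le C_0^n(\theta+\delta)\,\p(D\cap D').
\]
\end{Proposition}

We now turn to the family \eqref{family}. For a down-set $E\subset\R_+^2$ of finite level, set
\[
m_E(x)=\Leb\{r\in\R:(|r+x|,|r-x|)\in E\}.
\]
This function is even and bounded by $4\ell(E)$. Since $E$ is a down-set, $m_E(x)/x$ is nonincreasing on $(0,\infty)$. For fixed $\tau$, consider the following condition on $w\in[0,1]$:
\begin{equation}\label{T}
\e[m_E(\xi);|U|\le a]\ \ge\ \e[m_E(\xi)]\;\p(|U|\le wa)\qquad\text{for all such $E$ and all $a>0$}.
\end{equation}
It becomes stronger as $w$ increases. Let $\kappa(\tau)$ be the supremum of the $w$ that satisfy it.

\begin{Proposition}\label{reduction}
For every $\tau\in(0,1)$, statements (1) and (2) of Theorem \ref{threshold} hold with $\kappa(\tau)$ in place of $k(\tau)$.
\end{Proposition}

\begin{proof}
Set $W=(|\eta_1|,|\eta_2|)$ and $H=|\eta_3|$. Suppose first that $w>\kappa(\tau)$, and choose $E$ and $a$ violating \eqref{T}. Substituting $R=sr$, dominated convergence gives, as $s\to0$,
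\[
s^{-1}\p(W\in sE,\,H\le wa)\to\varphi(0)\e[m_E(\xi);|U|\le a],\qquad
s^{-1}\p(W\in sE)\to\varphi(0)\e[m_E(\xi)].
\]
Since $H$ has the law of $|U|$, \eqref{assoc} fails for all small $s$.

Suppose now that $w<\kappa(\tau)$. In what follows $s\to0$, $\delta=\sqrt s$, constants may depend on $w$ and $\tau$, and every $o(1)$ is uniform in the sets involved. For small $s$ the correlations exceed $v/2$ and the variances lie in $[1,2]$. By Proposition \ref{large}, there is a constant $L$ such that only down-sets of level at most $L$ can violate \eqref{assoc}.

For such a set $D$, let $D_z=\{y\in\R_+^2:(y,z)\in D\}$. The level of $D_z$ is nonincreasing in $z$, and is at most $L$ for $z>L$. Lemma \ref{star}(i) gives
\begin{equation}\label{tight}
\p(D,\,H>K)\le\p(D)\,\p(|N|>K),\qquad N=(R,U,Z).
\end{equation}
Write $\p_z$ for $\p(\,\cdot\mid H=z)$, and set
\[
q(\ell,z)=\p_z(|R|\le\ell)=\p(|vz+wZ|\le\ell).
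\]
For $0<\ell<\infty$ this is strictly decreasing in $z\ge0$, and so is $\lim_{\ell\to0}q(\ell,z)/\ell$.

\medskip\noindent\emph{Step 1: planar estimates.}
Fix $K$, and let $\mathbb Q$ be either $\p$ or $\p_z$ with $z\le K$. Under $\mathbb Q$, the pair $(R,\xi)$ has a density $f$ that does not depend on $s$. Uniformly in $z\le K$, $f$ lies between constant multiples of two centered Gaussian densities, and $\log f$ is locally Lipschitz. For planar down-sets $E$ we claim:
\begin{enumerate}
\item[(a)] if $\ell=\ell(E)\ge\delta/2$, then $\mathbb Q(\{W\in E\}\,\triangle\,\{|R|\le\ell\})=o(1)\,\mathbb Q(|R|\le\ell)$;
\item[(b)] $\mathbb Q(W\in E,\,|\xi|>M)\le\varepsilon(M)\,\mathbb Q(W\in E)$, where $\varepsilon(M)\to0$ as $M\to\infty$, independently of $s$;
\item[(c)] if $\ell(E)<\delta/2$, then $\mathbb Q(W\in E)=(1+o(1))\,s\int m_{E/s}(x)f(0,x)\,dx$.
\end{enumerate}
In (a), the symmetric difference lies in $\{||R|-\ell|\le s|\xi|\}$. This event has probability $O(s)$, whereas $\mathbb Q(|R|\le\ell)$ is at least a constant times $\delta$. Claim (b) follows from the two parts of Lemma \ref{star}. In (c), $W\in E$ forces $|R|\le\delta+s|\xi|$, so on $\{|\xi|\le M\}$ one may replace $f(r,x)$ by $(1+o(1))f(0,x)$. For large $M$, the region $|x|>M$ contributes a uniformly small fraction of each side: of the left side by (b), and of the right side because $m_{E/s}(x)/|x|$ is nonincreasing in $|x|$.

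\medskip\noindent\emph{Step 2: correlation with $\{H\le u\}$.}
We show that for every $K_0$ there is $c>0$ such that, uniformly in $u>0$ and in $D$ of level at most $L$,
\begin{equation}\label{pqd}
\p(D,\,H\le u)\ge\bigl(1+c\one_{\{u\le K_0\}}-o(1)\bigr)\,\p(D)\,\p(H\le u).
\end{equation}
By \eqref{tight}, it suffices to treat $u\le K$ for each fixed $K\ge K_0$, with $c$ independent of $K$.

Let $E$ be a planar down-set with $\p(W\in E)>0$, and consider the ratio
\[
\p(H\le u\mid W\in E)\big/\p(H\le u).
\]
If $\ell=\ell(E)\ge\delta/2$, then by (a) this ratio equals $(1+o(1))\,\p(|R|\le\ell\mid H\le u)/\p(|R|\le\ell)$. The last quotient is always at least $1$. It extends to a continuous function greater than $1$ on the compact set $\{0\le\ell\le L+1,\ 0\le u\le K_0\}$, by the strict monotonicity of $q$ noted above.

If $\ell(E)<\delta/2$, apply (c) and then \eqref{T} with some $w'\in(w,\kappa(\tau))$. With $m=m_{E/s}$, we get
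\[
\p(H\le u\mid W\in E)=(1+o(1))\frac{\e[m(\xi);w|U|\le u]}{\e[m(\xi)]}\ge(1-o(1))\,\p(H\le w'u/w).
\]
In both cases the ratio is at least $1-o(1)$. It is at least $1+c-o(1)$ if moreover $\ell(E)\le L+1$ and $u\le K_0$.

Now take $E=D_u$. Then
\[
\p(D,H\le u)\ge\p(W\in E,H\le u),\qquad \p(D,H>u)\le\p(W\in E,H>u).
\]
If $\p(W\in E)=0$, then \eqref{pqd} is immediate. Otherwise these inequalities give $\p(H\le u\mid D)\ge\p(H\le u\mid W\in E)$, which proves \eqref{pqd} when $\ell(E)\le L+1$. If $\ell(E)>L+1$, then $u\le L$. In that case the second inequality improves by the probability of $\{W\in(L,L+1)^2,\ H>L\}$, which is at least some $c_1>0$ for small $s$. Hence $\p(H\le u\mid D)\ge(1+c_1)\p(H\le u\mid W\in E)$, and \eqref{pqd} follows again.

\medskip\noindent\emph{Step 3: one of the two sets has few small slices.}
Assume that, along a sequence $s\to0$, there are down-sets $D,D'$ violating \eqref{assoc}. Their levels are at most $L$ and their probabilities are positive. Put $D^0=D\cap\{\min(y_1,y_2)\le\delta\}$, and define $D'^0$ similarly.

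Let $\tilde\p$ be the law obtained by making $\eta_3$ independent of $(R,\xi)$. By Lemma \ref{star}(ii), applied to $(R,\xi,\eta_3)$, the measures $\p$ and $\tilde\p$ are comparable on down-sets, uniformly in $s$. Under $\tilde\p$, apply Proposition \ref{small} with $n=2$ and $\theta=2s$ to each pair of slices, and then Chebyshev's correlation inequality in $z$. This yields
\[
\p(D^0)\p(D'^0)\le C\delta\,\p(D^0\cap D'^0)\le C\delta\,\p(D)\p(D').
\]
Exchanging $D$ and $D'$ if necessary, we may assume that $\p(D'^0)=o(1)\p(D')$.

\medskip\noindent\emph{Step 4: conclusion.}
Define $g(z)=q(\ell(D'_z),z)$ if $\ell(D'_z)>\delta$, and $g(z)=0$ otherwise. The function $g$ is nonincreasing and tends to $0$ at infinity. The slices on which $g$ vanishes belong to $D'^0$. Hence Step 3, (a) and \eqref{tight} give
\begin{equation}\label{upper}
\p(D')\le(1+o(1))\,\e[g(H)].
\end{equation}

Next, uniformly in $z\le K$,
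\[
\p_z(W\in D_z\cap D'_z)\ge(1-o(1))\,\p_z(W\in D_z)\,g(z).
\]
To check this we may assume $\ell(D'_z)>\delta$. If $\ell(D_z)\ge\delta/2$, apply (a) to $D_z$ and to $D_z\cap D'_z$, whose level is the smaller of the two levels. If $\ell(D_z)<\delta/2$, then $W\in D_z\setminus D'_z$ forces $2s|\xi|\ge\delta/2$, and (b) applies. We integrate over $z\le K$. The remaining range is controlled by \eqref{tight} and by $g(K)\le\e[g(H)]/\p(H\le K)$. Since $K$ is arbitrary,
\begin{equation}\label{lower}
\p(D\cap D')\ge(1-o(1))\,\e[g(H);D]-o(1)\,\p(D)\,\e[g(H)].
\end{equation}

Choose $K_0>L+1$ so large that $q(\ell,K_0)\le\frac12\p(H\le L+1)\,q(\ell,L+1)$ for all $\ell\le L$. Then
\[
g(K_0)\le\tfrac12\p(H\le L+1)\,g(L+1)\le\tfrac12\e[g(H)].
\]
Write $g(z)=\mu((z,\infty))$ almost everywhere, with $\mu$ a finite measure. The values $u\le K_0$ contribute at least half of $\e[g(H)]=\int\p(H\le u)\,\mu(du)$. Integrating \eqref{pqd} against $\mu$ therefore gives
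\[
\e[g(H);D]\ge(1+c/2-o(1))\,\p(D)\,\e[g(H)].
\]
Together with \eqref{upper} and \eqref{lower}, this shows that $\p(D\cap D')\ge(1+c/2-o(1))\p(D)\p(D')$, a contradiction.
\end{proof}

\begin{Lemma}\label{flat}
There is a function $k_1(\tau)=\frac12+\sqrt{\tau/2\pi}+O(\tau)$, analytic in $\sqrt\tau$ near $0$, such that for all small $\tau>0$,
\[
0<k_1(\tau)-k(\tau)\le e^{-1/(2\sqrt\tau)} .
\]
\end{Lemma}

\begin{proof}
The function $h$ is the restriction of an entire function, with $h(0)=0$, $h'(0)=2$ and $h''=-2\varphi$. It satisfies $y\le h(y)\le2y$. With $c_0=\e|Z|=2\varphi(0)$, we have
\[
h(y)=y+c_0-\epsilon(y),\qquad 0<\epsilon(y):=\e(|Z|-y)_+\le e^{-y^2/2}.
\]
Set $k_1(\tau)=\inf_{y>0}(y+c_0\tau)/h(y)$. The derivative of this quotient has the sign of $\chi(y)-c_0\tau$, where $\chi=h/h'-y$. The function $\chi$ is increasing, and $\chi(y)=\varphi(0)y^2/2+O(y^3)$. For small $\tau$ the minimizer $y_\tau$ is thus analytic in $\sqrt\tau$, with $y_\tau=2\sqrt\tau+O(\tau)$. Hence $k_1(\tau)=1/h'(y_\tau)$ has the stated form.

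Since $\tau h(y/\tau)=y+c_0\tau-\tau\epsilon(y/\tau)$, evaluating at $y_\tau$ gives $k<k_1$. For $y\ge\tau^{3/4}$, the quotient in \eqref{k} is at least $k_1(\tau)-\epsilon(\tau^{-1/4})$. For $y\le\tau^{3/4}$, use $h(y)\le2y$ and the fact that $h(x)/x$ is decreasing. The quotient is then at least
\[
\tfrac12\tau^{1/4}h(\tau^{-1/4})=\tfrac12+\tfrac12\tau^{1/4}\bigl(c_0-\epsilon(\tau^{-1/4})\bigr),
\]
which exceeds $k_1(\tau)$ for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
By Proposition \ref{reduction}, we must show that $\kappa(\tau)=k(\tau)$ for small $\tau$. For $E_y=\{\min(y_1,y_2)\le y\}$, the function $m=m_{E_y}$ is $m(x)=2y+2\min(y,|x|)$. Thus
\[
\e[m(\xi)]=2h(y),\qquad \e[m(\xi)\mid U=0]=2\tau h(y/\tau).
\]
Letting $a\to0$ in \eqref{T} gives $\kappa(\tau)\le k(\tau)$. It remains to verify \eqref{T} for $w=k(\tau)$, which is close to $1/2$ by Lemma \ref{flat}.

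\medskip\noindent\emph{The sets $E_y$.}
Put $M(x)=\e[m(x+\tau Z)]$. Then $M'(0)=0$, $M'\ge0$ on $\R_+$, and
\[
M''(x)=\frac4\tau\,\varphi(x/\tau)\bigl(1-e^{-y^2/2\tau^2}\cosh(xy/\tau^2)\bigr).
\]
On $\R_+$, $M''$ is first positive and decreasing, and afterwards negative. So $M'(x)/x$ is nonincreasing, which means that $M(x)$ is a concave function of $x^2$. Consider the ratio of probability densities
\[
\Lambda(z)=\frac{\varphi(z)M(\sqrt{1-\tau^2}\,z)/\e[m(\xi)]}{w\varphi(wz)} .
\]
Its logarithm is a concave function of $z^2$, and $\Lambda(0)\ge1$ by the definition of $k$. Thus $\{z\ge0:\Lambda(z)\ge1\}$ is an interval containing $0$. It follows that $\int_0^a(\Lambda(z)-1)\varphi(wz)\,dz\ge0$ for all $a$, which is \eqref{T} for $E_y$.

\medskip\noindent\emph{General sets.}
Fix $a>0$. Set $p=\p(|U|\le wa)$ and, for $x\ge0$,
\[
\psi(x)=\varphi(x)\bigl(\p(|U|\le a\mid\xi=x)-p\bigr),\qquad\Psi(x)=\int_0^x\psi .
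\]
We must show that $\int_0^\infty m_E\psi\ge0$. There is $x^*>0$ such that $\psi$ is positive and decreasing on $[0,x^*)$ and negative on $(x^*,\infty)$. Moreover $\Psi(\infty)=\int_{wa}^a\varphi>0$. The case of $E_y$, just proved, reads
\begin{equation}\label{Lshape}
\int_0^y\bigl(2\Psi(\infty)-\Psi(t)\bigr)\,dt\ge0\qquad\text{for all }y>0.
\end{equation}

For $x>0$, split $m_E(x)=m^+(x)+m^-(x)$ according to the sign of $r$. The two terms are exchanged by swapping the coordinates of $E$, so it suffices to treat $m^+$. For $0\le t<y:=\ell(E)$, set
\[
d(t)=\tfrac12\bigl(\sup\{y_1:(y_1,t)\in E\}-t\bigr)\in(0,\infty].
\]
This function is nonincreasing. Writing $r=x\pm t$, we find, for almost every $x>0$,
\[
m^+(x)=\int_0^y\bigl(\one_{\{x\le d(t)\}}+\one_{\{t\le x\le t+d(t)\}}\bigr)\,dt .
\]
Consequently
\begin{equation}\label{layers}
\int_0^\infty m^+\psi=\int_0^y\bigl[\Psi(d(t))+\Psi(t+d(t))-\Psi(t)\bigr]\,dt .
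\end{equation}
The values of $t$ with $d(t)\ge x^*$ form an initial interval. On it the bracket is at least $2\Psi(\infty)-\Psi(t)$, so by \eqref{Lshape} this interval contributes a nonnegative amount. When $d=d(t)<x^*$, concavity gives $\Psi(d)\ge d\,\Psi(x^*)/x^*\ge d\,\Psi(\infty)/x^*$. The bracket is then nonnegative provided that $x^*\sup(-\psi)\le\Psi(\infty)$. Since $\psi(x)<0$ only for $x>x^*$, it is enough to prove that
\begin{equation}\label{elem}
x\varphi(x)\min\bigl(p,\ \p(|U|>a\mid\xi=x)\bigr)\le\int_{wa}^a\varphi\qquad\text{for all }a,x>0.
\end{equation}

Note that $x\varphi(x)\le\varphi(1)<1/4$. The quotient $p^{-1}\int_{wa}^a\varphi$ is decreasing in $a$, and equals $0.292\ldots$ at $a=3/2$, $w=1/2$. This proves \eqref{elem} for $a\le3/2$ when $w$ is close to $1/2$.

Let $a\ge3/2$ and $\sigma\in(2/3,1]$. If $x\ge\sigma a$, the left side of \eqref{elem} is at most $a\varphi(\sigma a)\cdot\frac45wa$. The right side equals
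\[
a\varphi(\sigma a)\int_w^1e^{a^2(\sigma^2-t^2)/2}dt\ \ge\ a\varphi(\sigma a)\Bigl(1-w+\frac{a^2}2\int_w^1(\sigma^2-t^2)\,dt\Bigr).
\]
At $(\sigma,w)=(1,\frac12)$, the difference of the two bounds is $a\varphi(a)\bigl(\frac12-\frac25a+\frac5{48}a^2\bigr)$, and this quadratic has negative discriminant. We can therefore fix $\sigma<1$ so that \eqref{elem} holds for $x\ge\sigma a$ and all $w$ close to $1/2$. Finally, if $x\le\sigma a$ and $\tau$ is small, then
\[
\p(|U|>a\mid\xi=x)\le\p(\tau|Z|>(1-\sigma)a)\le e^{-a^2}.
\]
Since $\frac14e^{-a^2}\le(1-w)a\varphi(a)$ for $a\ge3/2$ and $w\le3/5$, this completes the proof of \eqref{elem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use two standard facts \cite{vdD,DM}. First, the globally subanalytic sets include the semialgebraic sets and the bounded subanalytic sets, and they are stable under Boolean operations, products and projections. Second, a bounded function on $(0,\tau_0)$ with a globally subanalytic graph is, near $0$, given by a convergent power series in $\tau^{1/j}$ for some integer $j$.

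Suppose that $\A_3$ is subanalytic. The map $(s,w,\tau)\mapsto G(s,w,\tau)$ is semialgebraic and bounded. By Theorem \ref{threshold}, for small $\tau$,
\[
k(\tau)=\sup\{w\in(0,1):\ \exists s_0\in(0,1)\ \ \forall s\in(0,s_0),\ \ G(s,w,\tau)\in\A_3\}.
\]
So $k$ has a globally subanalytic graph near $0$, and $k_1-k$ is a convergent power series in $\tau^{1/(2j)}$. By Lemma \ref{flat}, this series vanishes to infinite order at $0$ but is not identically zero, which is impossible.

For $n>3$, we have $G\in\A_3$ if and only if $G\oplus I_{n-3}\in\A_n$. Indeed, association passes to subvectors and to unions of independent vectors \cite{EPW}. The same argument thus applies. Only nonsingular matrices have been used.
\end{proof}

It remains to prove the two postponed propositions. In both proofs we write $\eta_i=\ip{u_i}{N}$, where the $u_i$ are unit vectors of $\R^n$ and $N$ has the standard Gaussian law $\gamma$.

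\begin{proof}[Proof of Proposition \ref{large}]
For $x,x'\in\R^n$, let $z=z(x,x')$ be the point of least norm satisfying
\[
\ip{u_i}{z}\ge\max(\ip{u_i}{x},\ip{u_i}{x'})\qquad\text{for all }i.
\]
Such points exist, since $\ip{u_i}{u_1}\ge\rho$. By the Lagrange conditions, $z$ is a nonnegative combination of the $u_i$ whose constraints are active. Grouping these terms according to which of $x,x'$ achieves the maximum, we get $z=z_1+z_2$ with
\begin{equation}\label{kkt}
|z|^2=\ip{z_1}{x}+\ip{z_2}{x'},\qquad\ip{z_1}{z_2}\ge\rho|z_1||z_2|,\qquad\ip{u_i}{z}\ge\rho|z| .
\end{equation}

Put $x^+=z(x,-x)$. We claim that $|x^+|\le|x|$, and that for some $\varepsilon=\varepsilon(\rho)>0$,
\begin{equation}\label{gain}
\min_i|\ip{u_i}{x}|\le\rho|x|/2\quad\Longrightarrow\quad|x^+|\le(1-\varepsilon)|x| .
\end{equation}
Take $|x|=1$ and $z=x^+$. Replacing $x$ by $-x$ if necessary, assume $|z_2|\le|z_1|$. By \eqref{kkt},
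\[
|z|^4\le|z_1-z_2|^2\le|z|^2-4\rho|z_2|^2 .
\]
So $|z|\le1$ and $4\rho|z_2|^2\le1-|z|^2$. Also $\ip zx\ge|z|^2-2|z_2|$, whence $|z-x|^2\le1-|z|^2+4|z_2|$. If $|z|$ is close enough to $1$, in terms of $\rho$ only, then $\ip{u_i}{x}\ge\rho|z|-|z-x|>\rho/2$ for all $i$. This proves the claim.

Let $B$ be a nonempty set of the form $\{x:(|\ip{u_i}{x}|)_i\notin D\}$, with $D$ a down-set, and let $r(B)=\inf_{x\in B}|x|$. Then $r(B)\ge\ell(D)$. If $x\in B$, then $B$ contains $x^+$, and also the ball of radius $\sqrt{2n}$ centered at $x^++\rho^{-1}\sqrt{2n}\,u_1$. A ball of that radius with center $b$ has measure at least $\frac12e^{-|b|^2/2}$. Together with Gaussian concentration, this gives
\begin{equation}\label{ld}
\tfrac12e^{-(r(B)+\sqrt{2n}/\rho)^2/2}\le\gamma(B)\le\p(|N|\ge r(B)),\qquad \p(|N|\ge t)\le e^{-(t-\sqrt n)_+^2/2}.
\end{equation}

Let $A,A'$ be the sets of this form attached to $D,D'$. Inequality \eqref{assoc} is equivalent to $\gamma(A\cap A')\ge\gamma(A)\gamma(A')$, and we may assume that both sets are nonempty. By symmetry, assume $r:=r(A)\ge r':=r(A')$, so that $r\ge C(\rho)\sqrt n$.

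Suppose that $r'\le\rho r/2$. Every $x\in A\setminus A'$ satisfies $\min_i|\ip{u_i}{x}|\le\ell(D')\le\rho|x|/2$. Since $x^+\in A$, \eqref{gain} gives $|x|\ge r/(1-\varepsilon)$. By Lemma \ref{star}(i) and \eqref{ld}, for $C(\rho)$ large,
\[
\gamma(A\setminus A')\le(1-\gamma(A'))\,\p\bigl(|N|\ge r/(1-\varepsilon)\bigr)\le(1-\gamma(A'))\,\gamma(A).
\]
This is the desired inequality.

Suppose that $r'>\rho r/2$. For $x\in A$ and $x'\in A'$, the point $z(x^+,x'^+)$ lies in $A\cap A'$. Hence \eqref{kkt} gives
\[
r(A\cap A')\le\sup_{\alpha,\beta\ge0,\ \alpha+\beta=1}\frac{\alpha r+\beta r'}{\sqrt{\alpha^2+\beta^2+2\rho\alpha\beta}}\le(1-\varepsilon')\sqrt{r^2+r'^2},
\]
with $\varepsilon'=\varepsilon'(\rho)>0$. The last step follows from the Cauchy--Schwarz inequality and compactness, because $r'/r\in[\rho/2,1]$. For $C(\rho)$ large, \eqref{ld} again yields $\gamma(A\cap A')\ge\gamma(A)\gamma(A')$.
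\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Here $|u_i-u_j|\le\theta$ for all $i,j$. Complete $e_1=u_1$ to an orthonormal basis, and let $\mathcal F$ be the indexed family $(u_1,\dots,u_n,e_2,\dots,e_n)$. Identify $D$ and $D'$ with their preimages in $\R^n$, and set
\[
S=D\cap D'\cap\{y:|\ip{e_j}{y}|\le1\text{ for }j\ge2\}.
\]
For $y\in S$ some $|\ip{u_i}{y}|$ is at most $1$, and $\ip{u_i}{e_1}\ge1/2$. So $|y|^2\le Cn$ on $S$, and
\begin{equation}\label{leb}
\Leb(S)\le C^n\,\p(D\cap D'),
\end{equation}
where $C$ denotes absolute constants.

We construct points of $S$ from two independent copies $N,N'$. Let $(t_f)_{f\in\mathcal F}$ be uniform variables on $[-1,1]$, independent of each other and of $N,N'$. Consider the triples $\pi=(I_1,I_2,I_3)$ in which $I_1,I_2$ are disjoint subfamilies of the $u_i$, $I_3$ is a subfamily of $(e_2,\dots,e_n)$, and $I=I_1\cup I_2\cup I_3$ is a basis. There are at most $6^n$ of them. Define $y_\pi$ by
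\[
\ip{f}{y_\pi}=t_f\ip fN\ \ (f\in I_1),\qquad\ip{f}{y_\pi}=t_f\ip f{N'}\ \ (f\in I_2),\qquad\ip{f}{y_\pi}=t_f\ \ (f\in I_3),
\]
and let $B_\pi=\{y_\pi\in S,\ \prod_{f\in I}|t_f|\ge64^{-n}\}$.

Condition on $N\in D$ and $N'\in D'$. Put $b_f=\min(|\ip fN|,|\ip f{N'}|)$ when $f$ is one of the $u_i$, and $b_f=1$ for the other members of $\mathcal F$. These numbers are almost surely positive, and the polytope $Q=\{y:|\ip fy|\le b_f\text{ for all }f\in\mathcal F\}$ is contained in $S$. Choose a basis $I\subset\mathcal F$ maximizing $|\det I|/\prod_{f\in I}b_f$, and call the maximum $\Delta$. The parallelepiped $Q_I\supset Q$ defined by the constraints $f\in I$ has volume $2^n/\Delta$.

Vaaler's theorem \cite{V} states that every section of a cube $[-1,1]^d$ by an $n$-dimensional linear subspace has volume at least $2^n$. With the Cauchy--Binet formula, it gives
\[
\Leb(Q)\ge2^n\det\Bigl(\sum_{f\in\mathcal F}b_f^{-2}ff^{T}\Bigr)^{-1/2}\ge\frac{2^n}{2^n\Delta}=2^{-n}\Leb(Q_I).
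\]
Assign each $u_i\in I$ to $I_1$ or $I_2$ according to whether $N$ or $N'$ achieves $b_{u_i}$. For this $\pi$, the point $y_\pi$ is conditionally uniform on $Q_I$. Since $\e|t_f|^{-1/2}=2$, we also have $\p(\prod_{f\in I}|t_f|<64^{-n})\le4^{-n}$. So $B_\pi$ has conditional probability at least $2^{-n-1}$, and
\begin{equation}\label{sum}
\p(D)\p(D')\le2^{n+1}\sum_\pi\p(B_\pi,\ N\in D,\ N'\in D').
\end{equation}

Now fix $\pi$, and write $\vol(J)$ for the volume of the parallelepiped spanned by a family $J$, with $\vol(\emptyset)=1$. Given $(t_f)_{f\in I_1\cup I_2}$, the density of $y_\pi$ is at most
\[
\frac{|\det I|}{\vol(I_1)\vol(I_2)\prod_{f\in I_1\cup I_2}|t_f|}\le\frac{\omega}{\prod_{f\in I_1\cup I_2}|t_f|},\qquad\omega=\frac{\vol(I_1\cup I_2)}{\vol(I_1)\vol(I_2)}\le1 .
\]
Thus $\p(B_\pi)\le64^n\omega\Leb(S)$.

If $I_1$ and $I_2$ are both nonempty, then $\omega\le\theta$. Indeed, $\omega$ is the product of the singular values of the orthogonal projection from the span of $I_2$ to $I_1^\perp$. They are all at most $1$, and the smallest is at most $\theta$. If $I_2$ is empty, then $B_\pi$ is independent of $N'$, and we gain the factor $\p(N'\in D')\le n\delta$. The case where $I_1$ is empty is symmetric. Each term of \eqref{sum} is therefore at most $64^n(\theta+n\delta)\Leb(S)$, and \eqref{leb} concludes the proof.
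\end{proof}

\begin{Remark}
Include $e_1$ in $\mathcal F$, add the constraint $|\ip{e_1}{y}|\le1$ to $S$, and use only $\omega\le1$. The same proof then shows that $\p(D\cap D')\ge C^{-n}\p(D)\p(D')$ for every centered Gaussian vector and all down-sets. For convex down-sets no factor is needed, by Royen's Gaussian correlation inequality \cite{R}. A version of that inequality with an exponential loss was obtained earlier in \cite{SSZ}.
\end{Remark}

\begin{Remark}
Proposition \ref{reduction} gives a sharp threshold $\kappa(\tau)$ for every $\tau\in(0,1)$, but we have identified it with $k(\tau)$ only for small $\tau$. We do not have an explicit description of the whole of $\A_3$. Theorem \ref{main} shows that any such description must go beyond subanalytic conditions.
\end{Remark}

\section{The strongly correlated case}\label{II}

\begin{Theorem}\label{strong}
There are absolute constants $C,c>0$ such that:
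\begin{enumerate}
\item[(1)] every $n\times n$ correlation matrix with $|G_{ij}|\ge1-e^{-Cn}$ for all $i,j$ belongs to $\A_n$;
\item[(2)] for all large $n$, some $n\times n$ correlation matrix with entries at least $1-e^{-cn}$ does not belong to $\A_n$.
\end{enumerate}
\end{Theorem}

In particular, if $\zeta$ is any centered Gaussian vector and $R$ is an independent standard Gaussian variable, then $((\zeta_i+tR)^2)_{i\le n}$ is associated for all large $t$.

\begin{proof}
(1) Write $\eta_i=\ip{u_i}{N}$ as before. After changing signs, $|u_i-u_j|\le\theta:=\sqrt8\,e^{-Cn/2}$ for all $i,j$. Hence the $|\eta_i|$ are within $\theta|N|$ of one another. Let $L=C(1/2)\sqrt n$, as in Proposition \ref{large}, and $\delta=C_0^{-n}/2$, as in Proposition \ref{small}. We take $C$ large enough that $\theta\le\delta$.

Let $D,D'$ have levels $\ell\le\ell'$. If $\ell'\ge L$ or $\ell'\le\delta$, these two propositions give \eqref{assoc}. Assume $\delta<\ell'<L$. By \eqref{ld},
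\[
1-\p(D')\ge\p(\min_i|\eta_i|>L)\ge e^{-C_1n}
\]
for an absolute constant $C_1$. It therefore suffices to show that $\p(D\setminus D')\le e^{-C_1n}\p(D)$.

If $\ell\le\delta/2$, then $\theta|N|\ge\delta/2$ on $D\setminus D'$. Lemma \ref{star}(i) and Markov's inequality give
\[
\p(D\setminus D')\le4n\theta^2\delta^{-2}\,\p(D).
\]
If $\ell>\delta/2$, note that $\min_i|\eta_i|\le\ell'\le\max_i|\eta_i|$ on $D\setminus D'$. Thus
\[
\p(D\setminus D')\le\p(|N|>\theta^{-1/2})+\p\bigl(\bigl||\eta_1|-\ell'\bigr|\le\sqrt\theta\bigr)\le n\theta+2\sqrt\theta,
\]
whereas
\[
\p(D)\ge\p(|\eta_1|<\delta/4)-\p(\theta|N|\ge\delta/4)\ge\delta/10-16n\theta^2\delta^{-2}.
\]
In both cases the required bound holds once $C$ is large enough.

(2) By Theorem \ref{threshold}, there are a nondegenerate centered Gaussian vector $\zeta$ of $\R^3$ and down-sets $E,E'$ for which $\zeta$ violates \eqref{assoc}. Write $\p^r(E)=\p((|\zeta_i+r|)_{i\le3}\in E)$, which is continuous in $r$. There are then positive constants $r_0\le1$ and $\alpha<\beta\beta'$ such that, for $|r|\le r_0$,
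\[
\p^r(E\cap E')\le\alpha,\qquad\p^r(E)\ge\beta,\qquad\p^r(E')\ge\beta'.
\]
Let $j=\lfloor(n-1)/3\rfloor$ and $\varepsilon=4r_0^{-1}(\alpha/\beta\beta')^j$, which is less than $1$ for large $n$. Take independent copies $\zeta^1,\dots,\zeta^j$ of $\zeta$ and an independent standard Gaussian variable $R$. Let $\eta$ consist of the $3j$ variables $R+\varepsilon\zeta^l_i$ and of $n-3j$ coordinates equal to $R$. Its correlations are $1-O(\varepsilon^2)$, hence at least $1-e^{-cn}$.

Let $D$ be the event that $|R|\le r_0\varepsilon$ and $(|R+\varepsilon\zeta_i^l|)_{i\le3}\in\varepsilon E$ for all $l\le j$. Define $D'$ in the same way with $E'$. With $p=\p(|R|\le r_0\varepsilon)\ge r_0\varepsilon/3$, we obtain
\[
\p(D\cap D')\le p\,\alpha^j<p^2(\beta\beta')^j\le\p(D)\p(D').\qedhere
\]
\end{proof}

\section{A stability property for infinitely divisible squares}\label{III}

A covariance matrix is \emph{irreducible} if the corresponding Gaussian vector cannot be split into two independent subvectors.

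\begin{Theorem}\label{stab}
Let $G_0$ be an irreducible nonsingular $n\times n$ covariance matrix whose squared Gaussian vector is infinitely divisible. Then every covariance matrix sufficiently close to $G_0$ belongs to $\A_n$.
\end{Theorem}

\begin{proof}
We may take $n\ge2$ and work with correlation matrices. By the Griffiths--Bapat criterion, we may also assume that $G_0^{-1}$ is an irreducible $M$-matrix. The entries of $G_0$ are then at least some $\rho>0$. By Proposition \ref{large}, there is an $L$ such that, for all $G$ near $G_0$, only down-sets of level at most $L$ need to be considered.

Let $Y=\eta^2$ under $G_0$, and let $\nu$ be its L\'evy measure. We first check that the finite number
\[
\lambda=\nu(\{x:\min_ix_i>L^2\})
\]
is positive. For $j\ge2$, the integral $\int x_{i_1}\cdots x_{i_j}\,\nu(dx)$ is the joint cumulant of $Y_{i_1},\dots,Y_{i_j}$. This cumulant is $2^{j-1}$ times a sum of $(j-1)!$ cyclic products of entries of $G_0$, each lying in $[\rho^j,1]$. If $\lambda=0$, then for every integer $m\ge2$ we have $\prod_ix_i^m\le L^{2m}\sum_i\prod_{l\ne i}x_l^m$ for $\nu$-almost every $x$. Integrating gives
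\[
2^{nm-1}(nm-1)!\,\rho^{nm}\le nL^{2m}\,2^{(n-1)m-1}((n-1)m-1)!,
\]
which is false for large $m$.

Write $Y=Y'+Y''$, where $Y''$ is the compound Poisson sum of the jumps in $\{\min_ix_i>L^2\}$ and $Y'$ is independent of $Y''$. The vector $Y'$ is nonnegative and infinitely divisible, hence associated \cite{BW,Ev}. If $D$ has level at most $L$, then $(\sqrt{Y_i})_i\in D$ forces $Y''=0$, an event of probability $e^{-\lambda}$. So $\p_{G_0}(D)=e^{-\lambda}\p((\sqrt{Y'_i})_i\in D)$. For $D,D'$ of levels at most $L$, it follows that
\begin{equation}\label{strict}
\p_{G_0}(D\cap D')\ge e^{\lambda}\,\p_{G_0}(D)\,\p_{G_0}(D').
\end{equation}

Finally, let $p_G$ be the Gaussian density with covariance $G$. Given $\varepsilon>0$, for $G$ close enough to $G_0$ we have
\[
\Bigl|\frac{p_G}{p_{G_0}}(G_0^{1/2}x)-1\Bigr|\le(1+\varepsilon)e^{\varepsilon|x|^2}-1\qquad\text{for all }x\in\R^n.
\]
By Lemma \ref{star}(i), $\p_G(D)=(1+o(1))\p_{G_0}(D)$ as $G\to G_0$, uniformly over all down-sets. The factor $e^\lambda>1$ in \eqref{strict} absorbs these errors, and \eqref{assoc} holds for $G$.
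\end{proof}

\begin{Remark}
Nonsingularity cannot be dropped from Theorem \ref{stab}. For $s=0$, the vector \eqref{family} is a Gaussian pair with a repeated coordinate. It is irreducible, and its square is infinitely divisible. Yet when $w>1/2$, Theorem \ref{threshold} and Lemma \ref{flat} show that its covariance is a limit of matrices outside $\A_3$.
\end{Remark}

\end{document}
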